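\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\setlist{noitemsep}

\title{\textbf{A short construction of snarks of order $8k+2$ with circular flow number $4+1/k$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukot'ka and \v Skoviera showed that a snark on at most $8k+4$ vertices has circular flow number at least $4+\frac1k$. Goedgebeur, Mattiolo and Mazzuoccolo proved that, for every $k$, this bound is attained by a snark of order $8k+2$. We give a shorter proof of their result. The snarks are encoded by two words and the flow by two sequences of integers, and the verification of the flow comes down to four subtractions in each sequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

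For a real number $r\ge2$, a circular nowhere-zero $r$-flow assigns to every edge of a graph $G$ a direction and a value in $[1,r-1]$, so that inflow and outflow agree at each vertex. The smallest $r$ for which such a flow exists is the circular flow number $\Phi_c(G)$, see~\cite{GTZ}. Among cubic graphs, the interesting case is that of snarks, the cyclically $4$-edge-connected cubic graphs of girth at least $5$ with no $3$-edge-coloring. Their circular flow number is larger than $4$, and it is at most $5$ if Tutte's $5$-flow Conjecture~\cite{Tutte} is true.

Lukot'ka and \v Skoviera~\cite{LS} bounded $\Phi_c$ from below in terms of the order of a snark. They raised the question whether the value $4+\frac1k$ given by their bound is reached by infinitely many snarks of order $8k+2$. Goedgebeur, Mattiolo and Mazzuoccolo~\cite[Theorem~4.2]{GMM} proved that it is reached for every $k$. Their snarks $S_k$ are iterated dot products of Petersen graphs. Their flow is the sum of a $4$-flow with a single zero edge and of flows of value $\frac1k$ along $k$ directed cycles through that edge. The graph, its orientation, the $4$-flow and three types of cycles are drawn for $k=5$, and the general case follows the pattern of the drawings. Mattiolo and Steffen~\cite{MS} turned this method into an induction for a different family of snarks, carrying a $4$-flow and a list of cycles from each step to the next.

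The aim of this note is to prove the result of~\cite{GMM} with no auxiliary $4$-flow, no system of cycles and no drawings. We take two ideas from~\cite{GMM}: the use of dot products of Petersen graphs, and a single deficient edge that gains $\frac1k$ from each copy. The simplification comes from deleting the ends of the deficient edge at each step and placing the next deficient edge in the new copy. The old flow then changes only by a sign, and the induction has to remember just the four values next to that edge.

Our examples are defined from scratch, and we do not claim that they are isomorphic to the graphs drawn in~\cite{GMM}. They have all the properties asserted there for $S_k$: they are permutation snarks of order $8k+2$, built from $k$ Petersen graphs by dot products, with circular flow number $4+\frac1k$. We quote the same two results as the original proof, namely the lower bound of~\cite{LS} and the fact that dot products preserve snarks.

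Section~\ref{sec:walks} expresses flows in cycle permutation graphs by pairs of sequences. Section~\ref{sec:main} contains the construction and the proof. Section~\ref{sec:final} closes with a variant and an open problem.

\section{Flows in Cycle Permutation Graphs}\label{sec:walks}

Let $\alpha$ and $\beta$ be two words on the same $n\ge2$ letters, each letter occurring once in each word, and let $e$ be a further letter. The cubic graph $G(\alpha,\beta)$ has two vertices $u_x$ and $v_x$ for every letter $x$, including $e$. It consists of
\begin{itemize}
\item a cycle $C$ through the vertices $u_x$, in the order given by the word $e\alpha$;
\item a cycle $D$ through the vertices $v_x$, in the order given by the word $e\beta$;
\item the \textbf{spokes} $u_xv_x$.
\end{itemize}
Such graphs are called cycle permutation graphs, and the snarks among them are called permutation snarks (see~\cite{GRV} for background). For instance, $G(abcd,cadb)$ is the Petersen graph: if we number $e,a,b,c,d$ as $0,1,2,3,4$, then $D$ is the pentagram $0,3,1,4,2$.

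\begin{definition}
A \textbf{walk} along a word $x_1\dots x_n$, with $n\ge0$, is a sequence of integers $X=(s_0,\dots,s_n)$. It runs from $s_0$ to $s_n$, and the \textbf{step} of the letter $x_i$ is $s_i-s_{i-1}$. The walk is \textbf{$k$-bounded} if all its terms and all its steps have absolute value in $[k,3k+1]$. Walks along two words on the same letters are \textbf{matched} if every letter has the same step in both.
\end{definition}

We write $\alpha^*$ for the word $\alpha$ read backwards, and we put $X^*=(-s_n,\dots,-s_0)$. If $X$ is a walk along $\alpha$, then $X^*$ is a walk along $\alpha^*$ in which every letter keeps its step, because $(-s_{i-1})-(-s_i)=s_i-s_{i-1}$.

\begin{lemma}\label{lem:flow}
Let $k$ be a positive integer, and let $(s_0,\dots,s_n)$ and $(t_0,\dots,t_n)$ be matched $k$-bounded walks along $\alpha$ and $\beta$, respectively. If $s_n-s_0=k$, then
\[ \Phi_c(G(\alpha,\beta))\le 4+\frac1k. \]
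\end{lemma}

\begin{proof}
Adding up the steps gives $t_n-t_0=k$. So we can close both walks by giving the letter $e$ the step $-k$. Starting from $u_e$, put the values $s_0,\dots,s_n$ on the consecutive edges of $C$, and direct $C$ forwards. Starting from $v_e$, put $t_0,\dots,t_n$ on the consecutive edges of $D$, and direct $D$ backwards. Direct each spoke from $v_x$ to $u_x$ and give it the step of $x$ as its value.

At each vertex, conservation says that the value on the next edge of the cycle equals the value on the previous edge plus the step. This holds by definition. Finally, reverse the edges with a negative value, take absolute values and divide by $k$. We obtain a flow with all values in $[1,3+\frac1k]$.
\end{proof}

\section{Snarks Attaining the Lower Bound}\label{sec:main}

The bound to be attained is the following.

\begin{theorem}[Lukot'ka and \v Skoviera~\cite{LS}]\label{thm:LS}
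If a connected bridgeless cubic graph $G$ has at most $8k+4$ vertices and is not $3$-edge-colorable, then $\Phi_c(G)\ge4+\frac1k$.
\end{theorem}

To form a \textbf{dot product} $G\cdot H$ of two cubic graphs, delete two independent edges from $G$ and two adjacent vertices $p,q$ from $H$. Then join the two ends of the first edge to the two remaining neighbors of $p$, one to each, and do the same for the second edge and $q$.

\begin{theorem}[Isaacs~\cite{Isaacs}]\label{thm:dot}
Every dot product of two snarks is a snark.
\end{theorem}

We define words $\alpha_j$ and $\beta_j$ on $4j$ letters as follows.
\begin{itemize}
\item The words $\alpha_0$ and $\beta_0$ are empty.
\item For $j\ge1$, take four new letters $a,b,c,d$ and let
\[ \alpha_j=a\,b\,c\,d\;\beta_{j-1},\qquad \beta_j=c\;\alpha_{j-1}^*\;a\,d\,b. \]
\end{itemize}
For $j\ge1$, let $G_j=G(\alpha_j,\beta_j)$.

\begin{theorem}\label{thm:main}
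For every positive integer $k$, the graph $G_k$ is a permutation snark of order $8k+2$, and $\Phi_c(G_k)=4+\frac1k$.
\end{theorem}

\begin{proof}
The graph $G_j$ has $2(4j+1)=8j+2$ vertices, and $G_1$ is the Petersen graph $P=G(abcd,cadb)$. For $j\ge2$, the graph $G_{j-1}-\{u_e,v_e\}$ consists of two paths joined by spokes. By the definition of $\alpha_j$ and $\beta_j$, we obtain $G_j$ by inserting one of these paths into the edge $u_du_e$ of $P$, and the other into the edge $v_cv_a$. This is a dot product $P\cdot G_{j-1}$. Hence every $G_j$ is a snark by Theorem~\ref{thm:dot}, and $\Phi_c(G_k)\ge4+\frac1k$ by Theorem~\ref{thm:LS}.

For the upper bound, fix $k$. We prove the following statement for $j=0,\dots,k$.

\begin{quote}
There are matched $k$-bounded walks $X_j$ along $\alpha_j$ and $Y_j$ along $\beta_j$ such that $X_j$ runs from $k$ to $k+j$, and $Y_j$ runs from $k+1$ to $k+j+1$.
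\end{quote}

For $j=0$, take $X_0=(k)$ and $Y_0=(k+1)$. For $1\le j\le k$, write $m=k+j$ and define
\begin{align*}
X_j:&\quad k\xrightarrow{\;a\;}-k-1\xrightarrow{\;b\;}m\xrightarrow{\;c\;}-k\xrightarrow{\;d\;}\underbrace{k+1,\dots,m}_{Y_{j-1}},\\[2mm]
Y_j:&\quad k+1\xrightarrow{\;c\;}\underbrace{1-m,\dots,-k}_{X_{j-1}^*}\xrightarrow{\;a\;}-3k-1\xrightarrow{\;d\;}-k\xrightarrow{\;b\;}m+1.
\end{align*}
These are walks along $\alpha_j$ and $\beta_j$ with the required ends. The old letters keep their steps, and in both lines the steps of $a,b,c,d$ are, respectively,
\[ -(2k+1),\qquad m+k+1,\qquad -(m+k),\qquad 2k+1. \]
So the walks are matched. They are $k$-bounded because $k<m\le2k$, and the statement follows by induction.

The walk $X_k$ runs from $k$ to $2k$, so Lemma~\ref{lem:flow} gives $\Phi_c(G_k)\le4+\frac1k$.
\end{proof}

For example, when $k=2$ the two walks are
\[ X_2=(2,-3,4,-2,3,-2,-7,-2,4),\qquad Y_2=(3,-3,2,-3,3,-2,-7,-2,5). \]
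They give a circular nowhere-zero $(4+\frac12)$-flow in a Blanu\v sa snark.

\section{A Variant and an Open Problem}\label{sec:final}

We end with two comments, neither of which is needed for Theorem~\ref{thm:main}.

\begin{itemize}
\item The construction in~\cite{GMM} starts by deleting two edges of the Petersen graph at distance $1$, while our edges $u_du_e$ and $v_cv_a$ are at distance $2$. The same induction covers distance $1$ after a change in the last step. For $k\ge2$, let
\[ G_k'=G(\beta_{k-1}\,abcd,\ \alpha_{k-1}\,cadb), \]
where $a,b,c,d$ are new letters. This is a dot product $P\cdot G_{k-1}$ at the edges $u_eu_a$ and $v_ev_c$, which are at distance $1$. The walks
\[ (Y_{k-1},\,k,\,2k,\,-k,\,2k+1)\quad\text{and}\quad(X_{k-1},\,-k-1,\,-2k-1,\,k,\,2k) \]
both give $a,b,c,d$ the steps $-k,\,k,\,-3k,\,3k+1$. They are therefore matched and $k$-bounded, and the first runs from $k+1$ to $2k+1$. Hence Theorem~\ref{thm:main} also holds for $G_k'$. The graph $G_2'$ is the snark $S_2$ of~\cite{GMM}.

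\medskip

\item The bound of Theorem~\ref{thm:LS} is also attained at order $8k+4$, by the Flower snarks~\cite{LS,Steffen}. It is conjectured in~\cite{GMM} that it remains valid for all orders up to $8k+8$. This would mean that, for $k\ge2$, no snark smaller than $G_k$ has circular flow number at most $4+\frac1k$. Our argument only constructs flows and does not address this conjecture.
\end{itemize}

\end{document}
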